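\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}^s_\Lambda}

\begin{document}

\title[Quasi-periodic Strichartz estimates via periodic fibers]{Quasi-periodic Strichartz estimates and local well-posedness via periodic fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs of Schippa's $L^4$-Strichartz estimates for quasi-periodic functions and of his local well-posedness theorem for the cubic nonlinear Schr\"odinger equation. We split the frequency lattice into arithmetic progressions, on each of which the evolution is periodic, and sum the pieces by a convolution inequality. The equation is then solved by a contraction in Lebesgue norms, without square function estimates, decoupling, or function spaces adapted to the linear flow.
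\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the cubic nonlinear Schr\"odinger equation
\begin{equation}
\label{eq:NLS}
\left\{ \begin{array}{cl}
i \partial_t u + \partial_x^2 u &= \pm |u|^2 u, \quad (t,x) \in \R \times \R, \\
u(0) &= f
\end{array} \right.
\end{equation}
for quasi-periodic data of low regularity. Fix $\nu \in \N$ and $\omega \in \R^\nu_{>0}$ with rationally independent entries, and put $\Lambda = \omega \cdot \Z^\nu$ and $b = \nu - 1$. For $f(x) = \sum_{n \in \Z^\nu} \hat f(n) e^{i (\omega \cdot n) x}$ the relevant norms are
\begin{equation*}
\| f \|_{\mathcal{L}^p_x}^p = \lim_{L \to \infty} \frac{1}{2L} \int_{-L}^L |f(x)|^p dx, \qquad \| f \|_{\Hs}^2 = \sum_{n \in \Z^\nu} \langle n \rangle^{2s} |\hat f(n)|^2.
\end{equation*}
They are defined for trigonometric polynomials and extended to the completions. One calls $|n|$ the \emph{height} of the frequency $\omega \cdot n$. For $N, C \in 2^{\N_0}$, the operator $P_N$ localizes to $|\omega \cdot n| \sim N$, and $R_C$ localizes to $|n| \sim C$.

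\smallskip

The periodic case $\nu = 1$ goes back to Zygmund \cite{Zygmund} and Bourgain \cite{Bourgain}. Oh \cite{Oh} solved \eqref{eq:NLS} for data with summable Fourier coefficients, which covers $s > \frac{\nu}{2}$. Tsugawa \cite{Tsugawa} treated the quasi-periodic KdV equation in Fourier restriction spaces, and Klaus \cite{Klaus} found an $L^4$-estimate for the mean over space and time. The two theorems below are due to Schippa \cite[Theorems~1.1 and~1.3]{Schippa}, apart from the endpoint $s = \frac{b}{4}$, which was reached for $T=1$ by Inami \cite{Inami}. Our purpose is to give simpler proofs.

\begin{theorem}[$L^4$-Strichartz estimates]
\label{thm:Strichartz}
For $T \in (0,1]$, $s \geq \frac{b}{4}$, and $N, C \in 2^{\N_0}$ we have
\begin{align}
\label{eq:SEQ}
\| e^{it \partial_x^2} f \|_{L^4_t([0,T],\mathcal{L}^4_x)} &\lesssim T^{\frac18} \| f \|_{\Hs}, \\
\label{eq:Airy}
\| e^{t \partial_x^3} P_N R_C f \|_{L^4_t([0,T],\mathcal{L}^4_x)} &\lesssim T^{\frac14} \langle T^{-\frac12} N^{-\frac12} \rangle^{\frac14} C^{\frac{b}{4}} \| f \|_{\mathcal{L}^2_x}.
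\end{align}
\end{theorem}

\begin{theorem}[Local well-posedness]
\label{thm:LWP}
If $s > \frac{b}{2}$, then \eqref{eq:NLS} is locally well-posed in $\Hs$, and the solution depends real-analytically on the data.
\end{theorem}

A precise version is Theorem \ref{thm:Detailed}. By the examples in \cite[Section~6]{Schippa}, the estimate \eqref{eq:SEQ} fails for $s < \frac{b}{4}$, and analytic dependence fails for $s < \frac{b}{2}$.

\smallskip

In \cite{Schippa} the frequencies are grouped into short intervals of the real line. To separate these, the exponential sum is rescaled and approximated by a function on $\R^2$, to which the C\'ordoba--Fefferman square function estimate applies. Well-posedness then requires $U^p$-/$V^p$-spaces with their duality and transfer principle, a bilinear refinement through Galilean invariance, and a case analysis of dyadic interactions. The endpoint in \cite{Inami} relies on a Littlewood--Paley inequality in the height. Square functions and adapted spaces also underlie the recent work \cite{SchippaKdV} on derivative nonlinearities.

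\smallskip

We group the frequencies into the cosets of $\omega_1 \Z$ instead. This writes $f$ as a family of periodic functions $f_m$, $m \in \Z^b$, which we call its \emph{fibers}. The proofs rest on two observations:
\begin{itemize}
\item[(i)] The linear flow acts on each fiber separately. There it obeys the periodic $L^4$-estimate, uniformly in $m$ and without loss of derivatives.
\item[(ii)] Multiplication is convolution in $m$. Hence the usual $L^4$-iteration closes once the norms of the fibers are summable, which is the case for $s > \frac{b}{2}$.
\end{itemize}
We prove the periodic estimates as well. Theorem \ref{thm:LWP} then depends only on Plancherel's theorem, the inequalities of H\"older and Young, and the contraction mapping principle with parameters.

\smallskip

The individual tools are classical. Squaring the solution is Zygmund's argument \cite{Zygmund}, and the periodic estimates are essentially contained in \cite{Bourgain}. The iteration in Lebesgue norms follows Tsutsumi \cite{Tsutsumi}. The Duhamel integral is decomposed as by Christ--Kiselev \cite{ChristKiselev}; for $\nu = 1$ this way of avoiding Fourier restriction spaces is folklore. Using dispersion in some variables and an algebra property in the others is the point of view of Tzvetkov--Visciglia \cite{TzvetkovVisciglia} on product spaces. What we add is that the quasi-periodic problem fits this scheme with no loss of regularity.

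\medskip

\emph{Outline of the paper.} Section \ref{section:Prelim} introduces the fibers and a mean value estimate. Theorem \ref{thm:Strichartz} is proved in Section \ref{section:Strichartz}, and Theorem \ref{thm:LWP} in Section \ref{section:LWP}. The Appendix, which is not needed for either theorem, recovers the formulation in the solution space of \cite{Schippa}.

\medskip

\textbf{Basic notations:}
\begin{itemize}
\item We write $\langle A \rangle = 1 + |A|$. The circle $\T = \R / 2\pi\Z$ has measure one, and $\Z^0 = \{0\}$.
\item Implicit constants depend at most on $\omega$ and $s$.
\item $P_N$ and $R_C$ multiply $\hat f(n)$ by $\chi_N(|\omega \cdot n|)$ and $\chi_C(|n|)$, respectively. Here $|\chi_N| \leq 1$, and $\chi_N$ is supported in $[N/2,2N]$ for $N \geq 2$ and in $[0,2]$ for $N=1$.
\item We abbreviate $L^2 = L^2(\T)$, $L^p_T = L^p([0,T] \times \T)$, and $C_T L^2 = C([0,T],L^2)$.
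\end{itemize}

\section{Preliminaries}
\label{section:Prelim}

\subsection{Quasi-periodic functions and their fibers}

For $G \in C(\T^\nu)$, the mean of $x \mapsto G(\omega x)$ equals $\int_{\T^\nu} G$. Indeed, this holds for characters by rational independence, and in general by uniform approximation. So replacing $e^{i(\omega \cdot n)x}$ by $e^{i n \cdot z}$, $z \in \T^\nu$, turns the $\mathcal{L}^p_x$-norm into the $L^p(\T^\nu)$-norm and $\Hs$ into $H^s(\T^\nu)$. It also respects products and complex conjugation. From now on we work on $\T^\nu$.

Write $z = (\theta,y) \in \T \times \T^b$ and $n = (k,m) \in \Z \times \Z^b$. The fibers of $f$ are its Fourier coefficients in $y$:
\begin{equation*}
f(\theta,y) = \sum_{m \in \Z^b} f_m(\theta) e^{i m \cdot y}.
\end{equation*}
The same notation is used for functions which also depend on $t$. If the fibers of $u$ lie in a Banach space $B$, we put
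\begin{equation*}
\| u \|_{\ell^q B} = \big( \sum_{m \in \Z^b} \| u_m \|_B^q \big)^{\frac1q}.
\end{equation*}

For $\alpha \in \R$ and $r \in \{2,3\}$ consider the unitary group on $L^2$ given by
\begin{equation*}
U_{r,\alpha}(t) g = \sum_{k \in \Z} \hat g(k) e^{i (k \theta - t \lambda_k^r)}, \qquad \lambda_k = \alpha + \omega_1 k.
\end{equation*}
With $\alpha_m = \omega \cdot (0,m)$ we have
\begin{equation}
\label{eq:Fiberwise}
(e^{it \partial_x^2} f)_m = U_{2,\alpha_m}(t) f_m, \qquad (e^{t \partial_x^3} f)_m = U_{3,\alpha_m}(t) f_m.
\end{equation}

\subsection{A mean value estimate}

Oscillation enters only through the next lemma.

\begin{lemma}
\label{lem:MeanValue}
Let $J$ be an interval of length $T$, let $\kappa \in \R \setminus \{0\}$, and let $(c_j)_{j \in \Z}$ be finitely supported. Then
\begin{equation*}
\int_J \big| \sum_j c_j e^{i \kappa j^2 t} \big|^2 dt \lesssim T \big( 1 + (T |\kappa|)^{-\frac12} \big) \sum_j |c_j|^2.
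\end{equation*}
\end{lemma}

\begin{proof}
The function $w(t) = 4 t^{-2} \sin^2(t/2)$ is nonnegative and exceeds $\frac12$ on $[-1,1]$. Its Fourier transform is bounded and supported in $[-1,1]$. Majorize $1_J$ by $2w((t-t_0)/T)$ with $t_0 \in J$, and expand the square. The integral is then bounded by a constant times
\begin{equation*}
T \sum_{|j^2 - l^2| \leq (T|\kappa|)^{-1}} |c_j| |c_l| \leq T \sum_j |c_j|^2 \, \# \{ l : |j^2 - l^2| \leq (T |\kappa|)^{-1} \}.
\end{equation*}
Since $|j^2 - l^2| \geq (|j| - |l|)^2$, the last set has at most $2 + 4 (T|\kappa|)^{-\frac12}$ elements.
\end{proof}

\section{Strichartz estimates on finite time intervals}
\label{section:Strichartz}

\subsection{The homogeneous estimates}

We start with a single fiber.

\begin{proposition}
\label{prop:Fiber}
Let $J$ be an interval of length $T \leq 1$. Uniformly in $\alpha \in \R$ we have
\begin{equation}
\label{eq:FiberSEQ}
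\| U_{2,\alpha}(t) g \|_{L^4(J \times \T)} \lesssim T^{\frac18} \| g \|_{L^2}.
\end{equation}
If $\hat g(k) = 0$ whenever $\chi_N(|\lambda_k|) = 0$, then also
\begin{equation}
\label{eq:FiberAiry}
\| U_{3,\alpha}(t) g \|_{L^4(J \times \T)} \lesssim T^{\frac14} \langle T^{-\frac12} N^{-\frac12} \rangle^{\frac14} \| g \|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
We may take $g$ to be a trigonometric polynomial. Plancherel's theorem for the square of $U_{r,\alpha}(t) g$ gives
\begin{equation*}
\| U_{r,\alpha}(t) g \|_{L^4(J \times \T)}^4 = \sum_{p \in \Z} \int_J \big| \sum_{k + l = p} \hat g(k) \hat g(l) e^{-it (\lambda_k^r + \lambda_l^r)} \big|^2 dt.
\end{equation*}
For fixed $p$ the number $\sigma = \lambda_k + \lambda_l = 2 \alpha + \omega_1 p$ is fixed, and $(k,l)$ is determined by the integer $j = k-l$. Moreover,
\begin{equation}
\label{eq:Phases}
\lambda_k^2 + \lambda_l^2 = \frac{\sigma^2}{2} + \frac{1}{2} (\lambda_k - \lambda_l)^2, \qquad \lambda_k^3 + \lambda_l^3 = \frac{\sigma^3}{4} + \frac{3 \sigma}{4} (\lambda_k - \lambda_l)^2,
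\end{equation}
and $\lambda_k - \lambda_l = \omega_1 j$. For $r = 2$, apply Lemma \ref{lem:MeanValue} with $|\kappa| = \omega_1^2/2$ and sum over $p$. This gives the bound $T^{\frac12} \| g \|_{L^2}^4$, which is \eqref{eq:FiberSEQ}.

For $r = 3$ and $N \geq 2$, split $g$ into two parts according to the sign of $\lambda_k$. For either part $|\sigma| \geq N$, so the lemma applies with $|\kappa| \gtrsim N$ and yields \eqref{eq:FiberAiry}. For $N = 1$, only $O(1)$ coefficients of $g$ are nonzero, so that $|U_{3,\alpha}(t) g| \lesssim \| g \|_{L^2}$ pointwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Strichartz}]
By density, let $f$ be a trigonometric polynomial. Let $u$ be the function to be estimated, and put $A_m = \| u_m \|_{L^4_T}$. Since $(u^2)_m = \sum_{m_1 + m_2 = m} u_{m_1} u_{m_2}$, H\"older's inequality gives $\| (u^2)_m \|_{L^2_T} \leq (A * A)_m$. By Plancherel's theorem in $y$ and the Sobolev embedding $H^{b/4}(\T^b) \hookrightarrow L^4(\T^b)$,
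\begin{equation*}
\| u \|_{L^4([0,T] \times \T^\nu)} \leq \| A * A \|_{\ell^2}^{\frac12} = \big\| \sum_m A_m e^{i m \cdot y} \big\|_{L^4(\T^b)} \lesssim \big( \sum_m \langle m \rangle^{\frac{b}{2}} A_m^2 \big)^{\frac12}.
\end{equation*}
By \eqref{eq:Fiberwise}, we can bound $A_m$ by Proposition \ref{prop:Fiber}. Now \eqref{eq:SEQ} follows from $|m| \leq |n|$, and \eqref{eq:Airy} follows because in that case $A_m = 0$ for $|m| > 2C$.
\end{proof}

The Sobolev embedding matters only at the endpoint. For \eqref{eq:Airy}, and for \eqref{eq:SEQ} with $s > \frac{b}{4}$, Young's inequality $\| A * A \|_{\ell^2}^{1/2} \leq \| A \|_{\ell^{4/3}}$ and H\"older's inequality suffice.

\begin{remark}[Averaging in time]
The identities \eqref{eq:Phases} and the counting argument of Klaus \cite{Klaus} also give the time-averaged estimates of \cite[Theorem~1.2]{Schippa}. For a finite sum $u = \sum_\lambda a_\lambda e^{i(\lambda x - \lambda^r t)}$ with arbitrary real frequencies, the space-time mean of $|u|^4$ equals
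\begin{equation*}
\sum_{\sigma,\tau} \big| \sum_{\lambda + \mu = \sigma, \; \lambda^r + \mu^r = \tau} a_\lambda a_\mu \big|^2.
\end{equation*}
Each inner sum has at most two terms, except for $r = 3$ and $\sigma = \tau = 0$, where its modulus is at most $\sum |a_\lambda|^2$. So the mean is at most $3 (\sum |a_\lambda|^2)^2$.
\end{remark}

\subsection{The inhomogeneous estimate}

Let $U = U_{2,\alpha}$. For $F \in L^{4/3}_T$ and an interval $J \subseteq [0,T]$ put
\begin{equation*}
W_J F = \int_J U(-t') F(t') dt', \qquad \mathcal{I}_\alpha F(t) = U(t) W_{[0,t)} F,
\end{equation*}
where the integral is taken for each Fourier coefficient separately.

\begin{proposition}
\label{prop:Duhamel}
Uniformly in $\alpha \in \R$ and $T \in (0,1]$ we have
\begin{equation*}
\| \mathcal{I}_\alpha F \|_{C_T L^2} \lesssim T^{\frac18} \| F \|_{L^{4/3}_T}, \qquad \| \mathcal{I}_\alpha F \|_{L^4_T} \lesssim T^{\frac14} \| F \|_{L^{4/3}_T}.
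\end{equation*}
\end{proposition}

\begin{proof}
The dual of \eqref{eq:FiberSEQ} is
\begin{equation}
\label{eq:Dual}
\| W_J F \|_{L^2} \lesssim |J|^{\frac18} \| F \|_{L^{4/3}(J \times \T)}.
\end{equation}
This gives the first estimate, including continuity in time.

Let $\mathcal{D}_j$ be the partition of $[0,T)$ into $2^j$ half-open intervals of equal length, and let $J^-$ and $J^+$ be the left and right halves of $J$. By the binary expansion of $t/T$, the interval $[0,t)$ is the disjoint union of those $J^-$, $J \in \bigcup_j \mathcal{D}_j$, for which $t \in J^+$. Hence
\begin{equation*}
\mathcal{I}_\alpha F(t) = \sum_{j \geq 0} G_j(t), \qquad G_j(t) = \sum_{J \in \mathcal{D}_j} 1_{J^+}(t) U(t) W_{J^-} F.
\end{equation*}
By \eqref{eq:Dual} the series converges in $L^2$ for each $t<T$, so $|\mathcal{I}_\alpha F| \leq \sum_j |G_j|$ almost everywhere. The terms of $G_j$ have disjoint supports in time. Thus \eqref{eq:FiberSEQ}, \eqref{eq:Dual}, and $\ell^{4/3} \hookrightarrow \ell^4$ give
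\begin{equation*}
\| G_j \|_{L^4_T} \lesssim (2^{-j} T)^{\frac14} \big( \sum_{J \in \mathcal{D}_j} \| F \|_{L^{4/3}(J \times \T)}^4 \big)^{\frac14} \leq (2^{-j} T)^{\frac14} \| F \|_{L^{4/3}_T}.
\end{equation*}
Summation over $j$ yields the second estimate.
\end{proof}

\section{Local well-posedness for the cubic nonlinear Schr\"odinger equation}
\label{section:LWP}

Let $s > \frac{b}{2}$ and $T \in (0,1]$. By \eqref{eq:Fiberwise}, the Duhamel operator $\mathcal{I} F(t) = \int_0^t e^{i(t-t') \partial_x^2} F(t') dt'$ acts by $(\mathcal{I} F)_m = \mathcal{I}_{\alpha_m} F_m$. A solution to \eqref{eq:NLS} on $[0,T]$ is a function $u \in L^4([0,T] \times \T^\nu)$ with
\begin{equation*}
u = \Phi_f(u) := e^{it \partial_x^2} f \mp i \, \mathcal{I}(|u|^2 u).
\end{equation*}

\subsection{Function spaces}

The norm of $\ell^1 L^4_T$ suffices to construct solutions. To keep track of their Sobolev regularity we use best approximation by trigonometric polynomials, a standard device (cf. \cite[Chapter~7]{DeVoreLorentz}).

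Let $B$ be one of $L^2$, $C_T L^2$, $L^4_T$, $L^{4/3}_T$. We say that $v \in \ell^1 B$ has \emph{height at most $N$} if its spatial Fourier coefficients vanish for $|n| > N$. For $u \in \ell^1 B$ define
\begin{equation*}
E_N(u) = \inf \{ \| u - v \|_{\ell^2 B} : v \text{ has height at most } N \}
\end{equation*}
and
\begin{equation*}
\| u \|_{X^s(B)} = \| u \|_{\ell^1 B} + [u]_s, \qquad [u]_s^2 = \sum_{N \in \{1,3,9,\ldots\}} N^{2s} E_N(u)^2.
\end{equation*}
Each $E_N$ is a continuous seminorm on $\ell^1 B$, so $X^s(B)$ is complete by Fatou's lemma.

For $B = L^2$ we recover the space of initial data:
\begin{equation}
\label{eq:Data}
\| f \|_{X^s(L^2)} \sim \| f \|_{\Hs}.
\end{equation}
Indeed, $E_N(f)^2 = \sum_{|n| > N} |\hat f(n)|^2$, so summing a geometric series gives $[f]_s^2 \sim \sum_{|n| > 1} |n|^{2s} |\hat f(n)|^2$. By the Cauchy--Schwarz inequality and $2s > b$,
\begin{equation*}
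\| f \|_{L^2(\T^\nu)} \leq \| f \|_{\ell^1 L^2} \leq \big( \sum_{m \in \Z^b} \langle m \rangle^{-2s} \big)^{\frac12} \| f \|_{\Hs} \lesssim \| f \|_{\Hs}.
\end{equation*}
This is the only step of the proof which requires more than $s > 0$.

We also have $X^s(C_T L^2) \hookrightarrow C([0,T],\Hs)$. To see this, note that $u \in X^s(C_T L^2)$ is continuous with values in $\ell^1 L^2$ and satisfies $E_N(u(t)) \leq E_N(u)$. The claim then follows from \eqref{eq:Data} and dominated convergence in the sum over $N$.

\subsection{Linear and trilinear estimates}

Suppose that a linear operator acts on each fiber separately, with norm at most $K$ from $B$ to $B'$, and does not increase the height. By the definition of the norms, it maps $X^s(B)$ to $X^s(B')$ with norm at most $K$. Therefore \eqref{eq:FiberSEQ}, Proposition \ref{prop:Duhamel}, and \eqref{eq:Data} give
\begin{align}
\label{eq:LinearL4}
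\| e^{it \partial_x^2} f + \mathcal{I} F \|_{X^s(L^4_T)} &\lesssim T^{\frac18} \| f \|_{\Hs} + T^{\frac14} \| F \|_{X^s(L^{4/3}_T)}, \\
\label{eq:LinearEnergy}
\| e^{it \partial_x^2} f + \mathcal{I} F \|_{C([0,T],\Hs)} &\lesssim \| f \|_{\Hs} + T^{\frac18} \| F \|_{X^s(L^{4/3}_T)}.
\end{align}
The estimate for the nonlinearity does not involve the linear flow.

\begin{proposition}
\label{prop:Trilinear}
With a constant depending only on $s$,
\begin{equation*}
\| u_1 \overline{u_2} u_3 \|_{X^s(L^{4/3}_T)} \lesssim \prod_{i=1}^3 \| u_i \|_{X^s(L^4_T)}.
\end{equation*}
\end{proposition}

\begin{proof}
The fibers of $F = u_1 \overline{u_2} u_3$ are
\begin{equation*}
F_m = \sum_{m_1 - m_2 + m_3 = m} u_{1,m_1} \overline{u_{2,m_2}} u_{3,m_3}.
\end{equation*}
H\"older's inequality in $(t,\theta)$ and Young's inequality in $m$ give, for $q \in \{1,2\}$ and each $i \in \{1,2,3\}$,
\begin{equation}
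\label{eq:Young}
\| F \|_{\ell^q L^{4/3}_T} \leq \| u_i \|_{\ell^q L^4_T} \prod_{j \neq i} \| u_j \|_{\ell^1 L^4_T}.
\end{equation}
The case $q = 1$ bounds $\| F \|_{\ell^1 L^{4/3}_T}$, and hence $E_1(F)$.

Next, let $v_1,v_2,v_3$ have height at most $N$. Whenever $\| u_{i,m} - v_{i,m} \|_{L^4_T} > \| u_{i,m} \|_{L^4_T}$, replace $v_{i,m}$ by zero. This only improves the approximation of $u_i$, and it ensures $\| v_i \|_{\ell^1 L^4_T} \leq 2 \| u_i \|_{\ell^1 L^4_T}$. The product $v_1 \overline{v_2} v_3$ has height at most $3N$, and
\begin{equation*}
F - v_1 \overline{v_2} v_3 = (u_1 - v_1) \overline{u_2} u_3 + v_1 \overline{(u_2 - v_2)} u_3 + v_1 \overline{v_2} (u_3 - v_3).
\end{equation*}
Apply \eqref{eq:Young} with the differences in $\ell^2 L^4_T$, and take the infimum over the $v_i$:
\begin{equation}
\label{eq:Tail}
E_{3N}(F) \leq 4 \sum_{i=1}^3 E_N(u_i) \prod_{j \neq i} \| u_j \|_{\ell^1 L^4_T}.
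\end{equation}
It remains to multiply by $(3N)^s$ and take the $\ell^2$-norm in $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LWP}}

We prove the theorem in the following form.

\begin{theorem}
\label{thm:Detailed}
Let $s > \frac{b}{2}$. There is $c = c(s,\omega) > 0$ such that the following holds for $R > 0$ and $T = \min(1, c R^{-4})$. Each $f$ with $\| f \|_{\Hs} < R$ gives rise to a solution
\begin{equation*}
u \in C([0,T],\Hs) \cap X^s(L^4_T)
\end{equation*}
of \eqref{eq:NLS}, and $f \mapsto u$ is real-analytic into this space. For every $T' \in (0,1]$ there is at most one solution with data $f$ in $\ell^1 L^4_{T'}$.
\end{theorem}

\begin{proof}
Let $X = X^s(L^4_T)$. By \eqref{eq:LinearL4} and Proposition \ref{prop:Trilinear}, there is $K = K(s,\omega)$ with
\begin{equation*}
\| e^{it \partial_x^2} f \|_X \leq K T^{\frac18} \| f \|_{\Hs}, \qquad \| \mathcal{I}(u_1 \overline{u_2} u_3) \|_X \leq K T^{\frac14} \prod_{i=1}^3 \| u_i \|_X.
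\end{equation*}
Put $\rho = 2 K T^{\frac18} R$ and $c = (24 K^3)^{-2}$, so that $K T^{\frac14} \rho^2 \leq \frac16$. On the ball $\| u \|_X \leq \rho$ we then have $\| \Phi_f(u) \|_X \leq \frac23 \rho$, and the derivative of $\Phi_f$ has norm at most $\frac12$. So $\Phi_f$ has a unique fixed point in this ball, and it lies in the interior.

The map $(f,u) \mapsto u - \Phi_f(u)$ is a continuous polynomial between real Banach spaces, and its derivative in $u$ is invertible on the ball. By the analytic implicit function theorem, $f \mapsto u \in X$ is real-analytic. By \eqref{eq:LinearEnergy} and Proposition \ref{prop:Trilinear}, $(f,u) \mapsto \Phi_f(u)$ is also a continuous polynomial with values in $C([0,T],\Hs)$. Hence $u = \Phi_f(u)$ lies in that space and depends analytically on $f$ there, too.

For uniqueness, let $u,v$ be solutions with the same data and with $\ell^1 L^4_{T'}$-norms at most $M$. Suppose that they agree up to time $t_0 \geq 0$, and let $J = [t_0,t_0+\delta] \cap [0,T']$. Proposition \ref{prop:Duhamel}, translated in time, and \eqref{eq:Young} with $q=1$ give
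\begin{equation*}
\| u - v \|_{\ell^1 L^4(J \times \T)} \lesssim \delta^{\frac14} M^2 \| u - v \|_{\ell^1 L^4(J \times \T)}.
\end{equation*}
For small $\delta$, independent of $t_0$, this forces $u = v$ on $J$. Finitely many such steps cover $[0,T']$.
\end{proof}

\begin{remark}[A larger class of data and persistence of regularity]
Since \eqref{eq:Tail} is linear in the $E_N(u_i)$, the estimates between the spaces $X^s(B)$ hold uniformly when $[\,\cdot\,]_s$ is replaced by $\varepsilon [\,\cdot\,]_s$, $0 \leq \varepsilon \leq 1$. Taking $\varepsilon = 0$ gives local well-posedness in $\ell^1 L^2$. This space contains the data with summable Fourier coefficients, as well as the endpoint Besov class $\sum_C C^{b/2} \| R_C f \|_{\mathcal{L}^2_x} < \infty$.

Taking $\varepsilon > 0$ small shows that the time of existence in $\Hs$ is $\gtrsim \min(1,\| f \|_{\ell^1 L^2}^{-4})$. By iteration, $\Hs$-regularity persists as long as the solution stays bounded in $\ell^1 L^2$.
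\end{remark}

\section*{Appendix: Comparison with the adapted function spaces}

In \cite[Section~5]{Schippa} the solutions are constructed in a space $Y^s_T$. Up to equivalence, its norm is given by
\begin{equation*}
\| u \|_{Y^s_T}^2 = \sum_{n \in \Z^\nu} \langle n \rangle^{2s} \| c_n \|_{V^2}^2, \qquad c_n(t) = e^{it (\omega \cdot n)^2} \hat u(t,n).
\end{equation*}
Here the $c_n$ are right-continuous, and $\| c \|_{V^2}$ is $|c(0)|$ plus the supremum of $(\sum_i |c(t_i) - c(t_{i-1})|^2)^{1/2}$ over all partitions of $[0,T]$. We check that Theorem \ref{thm:Detailed} implies analytic well-posedness in this space as well.

\smallskip

\emph{Existence and analyticity.} We have $\| e^{it\partial_x^2} f \|_{Y^s_T} = \| f \|_{\Hs}$, so it suffices to show that $\mathcal{I} : X^s(L^{4/3}_T) \to Y^s_T$ is bounded. Let $c_{k,m}$ be the coefficients belonging to $\mathcal{I} F$. Up to a null set, any subinterval of $[0,T]$ is a disjoint union of dyadic intervals, at most two from each $\mathcal{D}_j$. Minkowski's inequality and \eqref{eq:Dual} with $\alpha = \alpha_m$ therefore give
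\begin{equation*}
\big( \sum_k \| c_{k,m} \|_{V^2}^2 \big)^{\frac12} \lesssim \sum_{j \geq 0} \big( \sum_{J \in \mathcal{D}_j} \| W_J F_m \|_{L^2}^2 \big)^{\frac12} \lesssim \sum_{j \geq 0} 2^{-\frac{j}{8}} \| F_m \|_{L^{4/3}_T}.
\end{equation*}
So $\mathcal{I}$ maps $\ell^2 L^{4/3}_T$ to $Y^0_T$. Subtracting from $F$ a function of height at most $N$ does not change $c_n$ for $|n| > N$. Hence $\sum_{|n| > N} \| c_n \|_{V^2}^2 \lesssim E_N(F)^2$, and we conclude by multiplying by $N^{2s}$ and summing.

\smallskip

\emph{Uniqueness.} It suffices to show $Y^s_T \hookrightarrow \ell^1 L^4_T$. We use the embedding $V^2 \hookrightarrow U^4$ from \cite[Section~2]{HadacHerrKoch}. It states that a right-continuous Hilbert space valued function $\phi$ of finite $V^2$-norm can be written as $\sum_i \mu_i \phi_i$ with $\sum_i |\mu_i| \lesssim \| \phi \|_{V^2}$, where each $\phi_i$ is a step function $\sum_J 1_J g_J$ over disjoint intervals with $\sum_J \| g_J \|^4 \leq 1$. Apply this to $\phi(t) = U_{2,\alpha_m}(-t) u_m(t)$. By \eqref{eq:FiberSEQ} we have $\| U_{2,\alpha_m}(t) \phi_i(t) \|_{L^4_T} \lesssim 1$, so
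\begin{equation*}
\| u_m \|_{L^4_T} \lesssim \| \phi \|_{V^2} \lesssim \big( \sum_k \| c_{k,m} \|_{V^2}^2 \big)^{\frac12}.
\end{equation*}
Since $2s > b$, the Cauchy--Schwarz inequality in $m$ gives $\| u \|_{\ell^1 L^4_T} \lesssim \| u \|_{Y^s_T}$.

\end{document}
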